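\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bfPi}{\mathbf{\Pi}}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Shuffle products of reduced words in Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

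\begin{abstract}
Marberg's bialgebra $\bfPi$ multiplies permutations by shuffling their reduced words.
We extend his product formula from the symmetric groups to any two elements with disjoint supports in any Coxeter group.
In the classical types our rule becomes a single non-recursive formula, with an exact count of its terms.
This solves Marberg's problem of describing the action of $\bfPi$ on signed permutations of types B and D.
We also solve a second problem from the same paper, by building from Little bumps a bijection between the reduced words of two families of permutations.
The bijection preserves descents, and it extends the underlying identity from the two middle values of a parameter to all values.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $S_m$ be the group of permutations of $[m]=\{1,2,\dots,m\}$, and let $B_m$ be the group of permutations $\pi$ of $\pm[m]=\{\pm1,\dots,\pm m\}$ with $\pi(-i)=-\pi(i)$.
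For $m\geq 2$, let $D_m\subset B_m$ consist of the elements taking an even number of negative values on $[m]$.
Put $t_{a,b}=(a,b)$ in type A. For signed permutations, put $t_{a,b}=(a,b)(-a,-b)$ when $b\neq\pm a$ and $t_{a,-a}=(a,-a)$.
The simple generators of $S_m$ are, in order, $t_{1,2},\dots,t_{m-1,m}$.
For $B_m$ and $D_m$ one places $t_{-1,1}$ and $t_{-1,2}$, respectively, at the front of this list.

Write $\cR(\pi)$ for the set of reduced words of an element $\pi$ of one of these groups, and $[\pi]$ for their formal sum.
The ambient group is regarded as part of the data of $[\pi]$.
Suppose $u$ lies in $S_m$, $B_m$, or $D_m$, and $v\in S_{n+1}$.
The product $[u][v]$ is the sum of all shuffles of a reduced word for $u$ with a reduced word for $v$, after the letters of the second word are increased by the rank of the group containing $u$.
Marberg \cite{M} showed that this is a sum of terms $[w]$ with $w$ in $S_{m+n}$, $B_{m+n}$, or $D_{m+n}$.
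Together with deconcatenation, the product makes the span of all permutations into a bialgebra $\bfPi$, and the spans of the signed permutations into $\bfPi$-module coalgebras $\bfPi^B$ and $\bfPi^D$.
The Stanley symmetric functions of all classical types are images of the basis elements under canonical morphisms.

In type A, the terms of $[u][v]$ are described by a recursion in \cite[Theorem 4.6]{M}.
Describing them in types B and D is left open as \cite[Problem 6.8]{M}.
The companion paper \cite{M2} classifies the word relations that give rise to such bialgebras, but we know of no earlier formula for these two actions.

Our first result treats the three types at once.
The \emph{long word} of $u$ is $u(1)\cdots u(m)$ in type A and $u(-m)\cdots u(-1)u(1)\cdots u(m)$ otherwise.
A letter $a$ of this word is a \emph{record} if all larger letters occur to its left, except that in type D nothing is required of the letter $-a$.
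A sequence $a_1\geq a_2\geq\dots\geq a_l$ of records is \emph{$u$-admissible} if it does not contain both $c$ and $-c$ for any $0<c<m$.

Next, let $\tilde v$ be the element that fixes $1,\dots,m-1$ and has $\tilde v(m-1+i)=m-1+v(i)$ for $i\in[n+1]$.
Let $m=b_0<b_1<\dots<b_l$ be the left-to-right minima of the word $\tilde v(m)\cdots\tilde v(m+n)$, and set
$v^\circ=t_{m,b_l}\cdots t_{m,b_1}\tilde v$.

\begin{theorem}\label{classical-thm}
If $u$ belongs to $S_m$, $B_m$, or $D_m$, and $v\in S_{n+1}$, then
\[
[u][v]=\sum_{(a_1,\dots,a_l)\text{ is $u$-admissible}}\bigl[\,t_{a_1,b_1}t_{a_2,b_2}\cdots t_{a_l,b_l}\,u\,v^\circ\,\bigr].
\]
The terms are distinct. Their number is the coefficient of $z^l$ in $(1-z^2)^e/(1-z)^d$, where $d$ counts the records of $u$ and $e$ counts the integers $0<c<m$ such that $c$ and $-c$ are both records.
\end{theorem}

\begin{example}
Write $\bar a=-a$ and take $u=1\bar3\bar2$ and $v=321$.
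Then $(b_1,b_2)=(4,5)$ and $uv^\circ=1\bar3\bar254$.
The long word of $u$ is $23\bar11\bar3\bar2$, with type B records $3,1,\bar2$. The product has six terms:
\[
\begin{array}{c|cccccc}
(a_1,a_2)&(3,3)&(3,1)&(3,\bar2)&(1,1)&(1,\bar2)&(\bar2,\bar2)\\ \hline
\rule{0pt}{12pt}w&1\bar5\bar243&5\bar4\bar213&1\bar45\bar23&5\bar3\bar241&4\bar35\bar21&1\bar354\bar2
\end{array}
\]
In type D the letter $\bar1$ is also a record. The sequences $(3,\bar1)$, $(\bar1,\bar1)$, $(\bar1,\bar2)$ contribute the further terms $\bar5\bar4\bar2\bar13$, $\bar5\bar3\bar24\bar1$, $\bar4\bar35\bar2\bar1$.
Both answers agree with the data in \cite[\S6.2]{M}.
\end{example}

Theorem~\ref{classical-thm} comes from a rule that needs no hypothesis on the group.
Let $(W,S)$ be any Coxeter system, let $S=I\sqcup J$ be any partition, and take $u\in W_I$ and $v\in W_J$.
Write $\Des(z)$ for the set of \emph{left} descents of $z$, and $\supp(z)$ for the set of generators in its reduced words.
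For $z\in W_I$, let $N(z)$ be the set of elements of $J$ that fail to commute with some element of $\supp(z)$.
Define $N(z)\subseteq I$ for $z\in W_J$ in the same way.

\begin{definition}\label{inter-def}
An \emph{interlocking factorization} of $(u,v)$ is a sequence $(u_0,v_1,u_1,\dots,v_r,u_r)$ with $r\geq0$ such that $u=u_0u_1\cdots u_r$ and $v=v_1\cdots v_r$ are length-additive, every $v_i\neq1$, and
\[
\Des(u_i)\subseteq N(v_i)\ \text{ for }1\leq i\leq r,
\qquad
\Des(v_{i+1})\subseteq N(u_i)\ \text{ for }1\leq i<r.
\]
\end{definition}

\begin{theorem}\label{general-thm}
The sum of all shuffles of a reduced word for $u$ with a reduced word for $v$ is
\[
\sum\,[u_0v_1u_1\cdots v_ru_r],
\]
where the sum is over the interlocking factorizations of $(u,v)$. The terms are distinct.
\end{theorem}

Disjointness of the supports cannot be dropped, since otherwise some shuffle has two equal adjacent letters.
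Theorem~\ref{route-thm} and Corollary~\ref{tail-cor} are intermediate between our first two theorems. The latter covers a type A path attached to an arbitrary Coxeter graph.

The construction of $\bfPi$ was motivated by an identity with no known bijective proof.
Fix $1\leq p\leq n$, and set $q=n+1-p$ and $h=\min(p,q)-1$.
Let $\cB(p,n)\subseteq S_n$ index the terms of the product $[p\cdots21][q\cdots21]$; by \cite[Theorem 1.4(a)]{M}, this is the set with the same name in that paper.
Define $\cA(p,n)$ to be the set of $\pi\in S_n$ such that
\begin{itemize}
\item for each $e\in[h]$, the letter $\pi_e$ is the next larger one after $\pi_{n+1-e}$ among $\pi_e,\pi_{e+1},\dots,\pi_{n+1-e}$;
\item the remaining letters satisfy $\pi_{h+1}>\pi_{h+2}>\dots>\pi_{n-h}$.
\end{itemize}
For instance,
\[
\begin{aligned}
\cA(2,4)&=\{2431,3412,4213\}, & \cA(2,5)&=\{25431,35412,45213,53214\},\\
\cB(2,4)&=\{2431,3412,4132\}, & \cB(2,5)&=\{25431,35412,45132,51432\}.
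\end{aligned}
\]
When $|p-q|\leq1$, the set $\cA(p,n)$ is the one denoted $\cA(n)$ in \cite{M}.
In that case $\cA(p,n)$ and $\cB(p,n)$ have the same total number of reduced words \cite[Proposition 1.1]{M}.
The proof is algebraic and rests on \cite{CJ,HMP1}.
Marberg asked for a bijection, and suggested on experimental grounds that one should come from the Little map \cite{Little}.
We construct such a bijection, and it requires no restriction on $p$.

\begin{theorem}\label{bij-thm}
For all $1\leq p\leq n$, there is an explicit descent-preserving bijection
\[
\bigsqcup_{\pi\in\cB(p,n)}\cR(\pi)\longrightarrow\bigsqcup_{\pi\in\cA(p,n)}\cR(\pi),
\]
given by a relabeling of letters followed by $n-1$ rounds of Little bumps.
\end{theorem}

Section~\ref{prelim-sect} collects the known results that we use.
Sections~\ref{cox-sect}, \ref{classical-sect}, and \ref{bij-sect} prove Theorems~\ref{general-thm}, \ref{classical-thm}, and \ref{bij-thm}, in that order.
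Section~\ref{stan-sect} records some consequences for symmetric functions and Schubert classes.

\section{Preliminaries}\label{prelim-sect}

\subsection{Coxeter groups}

Let $(W,S)$ be a Coxeter system with length function $\ell$.
We write $\leq$ for Bruhat order and $\lessdot$ for its covering relation.
We write $x\leq_Ry$ if $\ell(y)=\ell(x)+\ell(x^{-1}y)$.
Let $\Inv(x)$ be the set of reflections $t$ with $\ell(tx)<\ell(x)$.
The following facts are standard; see \cite[Chapters 1--3]{BB}.
\begin{enumerate}
\item[(C1)] The reduced words of an element are connected by braid moves. A word is reduced unless braid moves can transform it into a word with two equal adjacent letters.
\item[(C2)] For $K\subseteq S$, each $w$ factors uniquely as $w=xy$ with $x\in W_K$ and $\Des(y)\cap K=\varnothing$.
This factorization is length-additive, $y$ is the shortest element of $W_Kw$, and $\Des(w)\cap K=\Des(x)$. We call $x$ the \emph{$K$-prefix} of $w$.
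\item[(C3)] If $s\neq t$ lie in $\Des(w)$, then $st$ has finite order $k$, and some reduced word for $w$ begins with the alternating word $tst\cdots$ of length $k$.
\item[(C4)] One has $x\leq_Ry$ if and only if $\Inv(x)\subseteq\Inv(y)$. The set $\Inv(xy)$ is the symmetric difference of $\Inv(x)$ and $x\Inv(y)x^{-1}$.
\end{enumerate}

The reflections of $S_m$, $B_m$, and $D_m$ are the elements $t_{c,d}$ with $c>d$, where $c=-d$ is excluded in type D.
Such a reflection lies in $\Inv(x)$ exactly when $c$ is to the left of $d$ in the long word of $x$; see \cite[\S\S1.5, 8.1, 8.2]{BB}.

\subsection{Little bumps}

Let $S_\ZZ$ be the group of finitely supported permutations of $\ZZ$. In its reduced words, the letter $k$ stands for $t_{k,k+1}$.
For $g<d$, one has $w\lessdot wt_{g,d}$ if and only if $w(g)<w(d)$ and no position between $g$ and $d$ carries a value between $w(g)$ and $w(d)$.
The \emph{descents} of a word $c_1c_2\cdots$ are the indices $k$ with $c_k>c_{k+1}$.

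Suppose $c$ is a reduced word for an element covering $w$.
Exactly one letter of $c$ can be deleted to leave a reduced word for $w$; decrease that letter by one.
If the new word is not reduced, then exactly one other letter can be deleted to leave a reduced word for $w$. Decrease that letter in turn, and continue.
This process ends with a reduced word $\beta_w(c)$, the \emph{Little bump} of $c$.

\begin{theorem}[Little \cite{Little}; see also {\cite[\S4]{LS}}]\label{little-thm}
For $w\in S_\ZZ$ and $f\in\ZZ$, the map $\beta_w$ is a descent-preserving bijection
\[
\bigsqcup_{d>f,\ w\lessdot wt_{f,d}}\cR(wt_{f,d})\longrightarrow\bigsqcup_{g<f,\ w\lessdot wt_{g,f}}\cR(wt_{g,f}).
\]
\end{theorem}

\section{Products in Coxeter groups}\label{cox-sect}

Throughout this section, $S=I\sqcup J$ and $u\in W_I$ and $v\in W_J$. Define
\[
\cS(u,v)=\{w\in W: u\leq w,\ v\leq w,\ \ell(w)=\ell(u)+\ell(v)\}.
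\]

\subsection{Interlocking factorizations}

\begin{proposition}\label{shuffle-prop}
The set of shuffles of a word in $\cR(u)$ with a word in $\cR(v)$ is $\bigsqcup_{w\in\cS(u,v)}\cR(w)$.
\end{proposition}

The first half of the proof is the argument given in type A for \cite[Theorem 4.1]{M}.

\begin{proof}
No such shuffle has a consecutive subword $ss$.
Nor does it have a consecutive subword $sts$ or $tst$ with $s\in I$ and $t\in J$, since one of the two shuffled words would then have equal adjacent letters.
A braid move on a shuffle therefore acts within one of the two words, or exchanges commuting letters $s\in I$ and $t\in J$.
Either way the result is another shuffle.
By (C1), the shuffles form a union of sets $\cR(w)$, and the subword property of Bruhat order puts each such $w$ in $\cS(u,v)$.

Conversely, a reduced word for $w\in\cS(u,v)$ has subwords in $\cR(u)$ and in $\cR(v)$.
These use disjoint alphabets, so by the condition on lengths they account for every letter.
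\end{proof}

Call $w$ \emph{split} if it lies in $\cS(u,v)$ for some $u\in W_I$ and $v\in W_J$.
By the proposition, every factor in a length-additive factorization of a split element is split.

\begin{lemma}\label{commute-lem}
Suppose $w$ is split, $s\in I\cap\Des(w)$, and $y\in W_J$ satisfies $y\leq_Rw$.
Then $s\notin N(y)$ and $s\in\Des(y^{-1}w)$. The same holds with $I$ and $J$ interchanged.
\end{lemma}

\begin{proof}
This is trivial if $y=1$. Otherwise choose $t\in\Des(y)\subseteq\Des(w)$.
No reduced word for $w$ begins with $tst$, so by (C3) we have $st=ts$ and $s\in\Des(tw)$.
Since $tw$ is split and $ty\leq_Rtw$, the lemma follows by induction on $\ell(y)$.
\end{proof}

We now remove $I$-prefixes and $J$-prefixes in turn. This is the idea behind Dehornoy's alternating normal form \cite{Deh}.
For split elements the resulting sequences are characterized by conditions on adjacent factors, much as in the normal form of Cartier and Foata \cite{CF}.

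\begin{proof}[Proof of Theorem~\ref{general-thm}]
By Proposition~\ref{shuffle-prop}, the product $w$ of an interlocking factorization lies in $\cS(u,v)$. We must show that each element of $\cS(u,v)$ arises exactly once.
Rename the factors $(z_0,z_1,\dots,z_{2r})=(u_0,v_1,\dots,u_r)$ and put $w_k=z_kz_{k+1}\cdots z_{2r}$.

We claim that $\Des(w_k)=\Des(z_k)$ for $1\leq k\leq2r$.
This is clear for $k=2r$. Suppose it holds for $k+1$, and assume $k$ is odd, the even case being symmetric.
Then
\[\Des(w_{k+1})=\Des(z_{k+1})\subseteq N(z_k)\subseteq I.\]
By (C2), $z_k$ is the $J$-prefix of $w_k$ and $\Des(w_k)\cap J=\Des(z_k)$.
By Lemma~\ref{commute-lem}, any element of $\Des(w_k)\cap I$ would lie in $\Des(w_{k+1})\setminus N(z_k)$, which is empty. This proves the claim.

It follows that $z_k$ is the $I$-prefix of $w_k$ for all even $k\geq0$, and the $J$-prefix of $w_k$ for all odd $k$.
The factors can thus be recovered successively from $w=w_0$. So can $r$, as every $v_i\neq1$. This proves uniqueness.

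For existence, let $w\in\cS(u,v)$ and remove its $I$-prefix $z_0$.
While the remainder is not $1$, remove its $J$-prefix and then the $I$-prefix of what is left.
Each of these $J$-prefixes is nontrivial, being taken from a nontrivial element with no descent in $I$.
We obtain a length-additive factorization $w=z_0z_1\cdots z_{2r}$.
By Proposition~\ref{shuffle-prop}, its even factors multiply to $u$ and its odd factors to $v$.

Suppose $s\in\Des(z_{k+1})\setminus N(z_k)$ for some $1\leq k<2r$.
Then $s$ commutes with every letter of $z_k$, so $s\in\Des(w_k)$.
But $s$ lies in the same block, $I$ or $J$, as the prefix $z_{k-1}$ that was just removed, and $w_k$ has no descent in that block.
Hence the factorization is interlocking.
\end{proof}

\begin{remark}
One should not expect a simple formula for $|\cS(u,v)|$ in this generality.
Suppose the Coxeter graph is finite and bipartite with parts $I$ and $J$, and let $u$ and $v$ be the products of all generators in these parts.
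Then $\cS(u,v)$ is the set of Coxeter elements, which correspond to the acyclic orientations of the graph \cite{Shi}.
Counting these is $\#\mathrm{P}$-hard for bipartite graphs \cite{VW}.
\end{remark}

\subsection{Routes}\label{route-sect}

For the rest of this section, assume there are nonempty subsets $I'\subseteq I$ and $J'\subseteq J$ such that
\begin{equation}\label{bridge-eq}
\text{$s\in I$ and $t\in J$ fail to commute if and only if $s\in I'$ and $t\in J'$.}
\end{equation}
This holds, for example, if a single edge of the Coxeter graph joins $I$ to $J$.
Put $P=W_{I\setminus I'}$ and $Q=W_{J\setminus J'}$. Then $P$ centralizes $W_J$ and $Q$ centralizes $W_I$.

\begin{definition}
A sequence $(C_1,\dots,C_r)$ of cosets in $W_I/P$ is a \emph{$u$-route} if there are elements $x_i\in C_i$ with $x_1\leq_R\dots\leq_Rx_r\leq_Ru$.
A route is \emph{strict} if consecutive terms are distinct. We define $v$-routes in $W_J/Q$ in the same way.
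\end{definition}

For $C=xP$, let $T(C)$ be the set of reflections in $xPx^{-1}$ and put $\Inv(C)=\Inv(x)\setminus T(C)$.
By (C4), this does not depend on the choice of $x\in C$.
The next lemma shows that being a route is a condition on pairs of terms.
Its proof uses Tits's projection of a chamber onto a coset \cite{Tits}.

\begin{lemma}\label{route-lem}
Let $C_1,\dots,C_r\in W_I/P$ and set $x_{r+1}=u$.
There are unique elements $x_i\in C_i$ with $\Des(x_i^{-1}x_{i+1})\subseteq I'$ for all $i\in[r]$, and the following are equivalent:
\begin{enumerate}
\item[(a)] These elements satisfy $x_1\leq_R\dots\leq_Rx_r\leq_Ru$.
\item[(b)] The sequence $(C_1,\dots,C_r)$ is a $u$-route.
\item[(c)] One has $\Inv(C_i)\subseteq\Inv(u)$ for all $i$, and $\Inv(C_i)\subseteq\Inv(C_j)\cup T(C_j)$ for all $i<j$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $x$ ranges over $C_j$, the element $x^{-1}x_{j+1}$ ranges over a right coset of $P$.
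Thus (C2) determines $x_r,\dots,x_1$ in turn.
Clearly (a) implies (b). Moreover (b) implies (c), by (C4) and the inclusions $\Inv(C)\subseteq\Inv(x)\subseteq\Inv(C)\cup T(C)$ for $x\in C$.

Since $x_j^{-1}x_{j+1}$ is shortest in its right coset, it has no inversion in $P$. By (C4), it follows that
\begin{equation}\label{proj-eq}
\Inv(x_j)=\Inv(C_j)\cup\bigl(\Inv(x_{j+1})\cap T(C_j)\bigr).
\end{equation}
Assume (c). Descending induction on $j$ using \eqref{proj-eq} gives $\Inv(C_i)\subseteq\Inv(x_j)$ for $i<j\leq r+1$.
In particular $\Inv(C_j)\subseteq\Inv(x_{j+1})$, so \eqref{proj-eq} shows that $\Inv(x_j)\subseteq\Inv(x_{j+1})$. This is (a).
\end{proof}

If $v\in Q$ then plainly $\cS(u,v)=\{uv\}$. The remaining case is as follows.

\begin{theorem}\label{route-thm}
Assume \eqref{bridge-eq} and $v\notin Q$.
Consider all pairs consisting of a strict $u$-route $(C_1,\dots,C_r)$ and a strict $v$-route $(E_0,\dots,E_r)$, where $r\geq1$ and $E_0=Q$ and $E_r=vQ$.
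Choose any $x_i\in C_i$ and $y_i\in E_i$ with $y_0=1$ and $y_r=v$. Sending the pair to
\begin{equation}\label{route-eq}
(x_1y_0^{-1}y_1x_1^{-1})(x_2y_1^{-1}y_2x_2^{-1})\cdots(x_ry_{r-1}^{-1}y_rx_r^{-1})\,u
\end{equation}
defines a bijection onto $\cS(u,v)$.
\end{theorem}

\begin{proof}
The element \eqref{route-eq} does not depend on the choices, because $P$ centralizes $W_J$ and $Q$ centralizes $W_I$.

For $z\in W_I$ we have $N(z)=\varnothing$ if $z\in P$ and $N(z)=J'$ otherwise. The situation for $z\in W_J$ is symmetric.
Hence length-additive factorizations $u=u_0\cdots u_r$ and $v=v_1\cdots v_r$ interlock if and only if
\begin{enumerate}
\item[(i)] $\Des(u_i)\subseteq I'$ for $i\geq1$, and $\Des(v_i)\subseteq J'$ for $i\geq2$;
\item[(ii)] $u_i\notin P$ for $0<i<r$, and $v_i\notin Q$ for all $i$.
\end{enumerate}
Only the necessity of (ii) needs comment.
For $0<i<r$, the condition $v_{i+1}\neq1$ forces $u_i\notin P$, which in turn forces $v_i\notin Q$.
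Also $v_r\notin Q$, since either $v_r=v$ or $v_r$ has a descent in $J'$.

Given an interlocking factorization, put $x_i=u_0\cdots u_{i-1}$ and $y_i=v_1\cdots v_i$.
By (ii), the cosets $C_i=x_iP$ and $E_i=y_iQ$ form a pair of strict routes, and \eqref{route-eq} is equal to $u_0v_1u_1\cdots v_ru_r$.

Conversely, given a pair of strict routes, apply Lemma~\ref{route-lem} to the $u$-route $(C_1,\dots,C_r)$ and to the $v$-route $(E_1,\dots,E_{r-1})$.
Exactly one choice of representatives makes $u_0=x_1$, $u_i=x_i^{-1}x_{i+1}$, and $v_i=y_{i-1}^{-1}y_i$ satisfy (i).
These factorizations are length-additive by part (a) of the lemma, and strictness gives (ii).
The result now follows from Theorem~\ref{general-thm}.
\end{proof}

\section{Classical types}\label{classical-sect}

We first identify the routes in the classical groups.

\begin{lemma}\label{record-lem}
Let $W_I$ be $S_m$, $B_m$, or $D_m$, let $P$ be the stabilizer of $m$, and write $C_a=\{x\in W_I:x(m)=a\}$.
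Then $(C_{a_1},\dots,C_{a_r})$ is a $u$-route if and only if $(a_1,\dots,a_r)$ is $u$-admissible.
\end{lemma}

\begin{proof}
We check condition (c) of Lemma~\ref{route-lem}. The symbol $t_{c,d}$ will be used only for reflections that belong to $W_I$.
The set $T(C_a)$ consists of the reflections fixing $a$.
Since $a$ is the last letter in the long word of each element of $C_a$, we have
\[\Inv(C_a)=\{t_{c,a}:c>a\},\]
and the reflections outside $\Inv(C_a)\cup T(C_a)$ are the $t_{a,d}$ with $d<a$.
In particular, $\Inv(C_a)\subseteq\Inv(u)$ if and only if $a$ is a record of $u$.

Next, the inclusion $\Inv(C_a)\subseteq\Inv(C_b)\cup T(C_b)$ fails exactly when $t_{c,a}=t_{b,d}$ for some $c>a$ and $d<b$.
This equality means that $(c,a)=(b,d)$ or $(c,a)=(-d,-b)$.
If $b\neq-a$ then only the first option is possible, and it occurs precisely when $b>a$.
If $b=-a$ then every element of $\Inv(C_a)$ has the second form, so the inclusion holds precisely when $\Inv(C_a)=\varnothing$.
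This happens only for $a=m$: if $a<m$ then $\Inv(C_a)$ contains $t_{m,a}$, except when $a=-m$ in type D, in which case it contains $t_{m-1,a}$.

The inclusion therefore holds if and only if $a\geq b$ and either $b\neq-a$ or $a=m$. This is the condition that admissibility imposes on each pair of terms.
\end{proof}

In the next statement, $W_I$ is again an arbitrary Coxeter group.

\begin{corollary}\label{tail-cor}
Assume \eqref{bridge-eq}. Suppose $W_J$ is the symmetric group on $\{m,\dots,m+n\}$ with its usual generators, and $J'=\{t_{m,m+1}\}$.
Let $m=b_0<\dots<b_l$ be the left-to-right minima of $v\in W_J$, and put $\tau_j=t_{m,b_j}$ and $v^\circ=\tau_l\cdots\tau_1v$. Then
\[
(x_1P,\dots,x_lP)\mapsto(x_1\tau_1x_1^{-1})\cdots(x_l\tau_lx_l^{-1})\,uv^\circ
\]
is a bijection from the set of all $u$-routes with $l$ terms to $\cS(u,v)$.
\end{corollary}

\begin{proof}
Here $Q$ is the stabilizer of $m$, and $v(m)=b_l$. If $l=0$ then $v\in Q$ and the claim is clear, so let $l\geq1$.

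Apply the type A case of Lemma~\ref{record-lem} after reversing the order of $\{m,\dots,m+n\}$.
It shows that cosets $y_iQ$ form a $v$-route exactly when the numbers $y_i(m)$ are weakly increasing left-to-right minima of $v$.
Thus the $v$-routes in Theorem~\ref{route-thm} correspond to the sequences $0=j_0<j_1<\dots<j_r=l$, with representatives
\[
y_i=\tau_1\cdots\tau_{j_i}\quad(i<r),\qquad y_r=v=\tau_1\cdots\tau_lv^\circ.
\]
Given such a sequence and a strict $u$-route $(C_1,\dots,C_r)$, repeat each $C_i$ exactly $j_i-j_{i-1}$ times.
Every $u$-route with $l$ terms arises once in this way.
Since $v^\circ\in Q$ commutes with $W_I$, the element \eqref{route-eq} is the displayed product.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classical-thm}]
The formula is immediate if $u$ or $v$ lies in $S_1$.
Otherwise let $W$ be $S_{m+n}$, $B_{m+n}$, or $D_{m+n}$, let $J=\{t_{m,m+1},\dots,t_{m+n-1,m+n}\}$, and let $I$ consist of the other simple generators.
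Then \eqref{bridge-eq} holds with $J'=\{t_{m,m+1}\}$ and with $I'$ the set of generators in $I$ that move $m$. (This set has two elements when $W_I=D_2$.)
The group $P$ is the stabilizer of $m$ in $W_I$.

By Proposition~\ref{shuffle-prop} we have $[u][v]=\sum_{w\in\cS(u,\tilde v)}[w]$.
Since $xt_{m,b}x^{-1}=t_{x(m),b}$ for $x\in W_I$ and $b>m$, the formula and the distinctness of its terms follow from Lemma~\ref{record-lem} and Corollary~\ref{tail-cor}.

Finally, an admissible sequence is a multiset of records that uses at most one member of each of $e$ disjoint pairs.
Each pair contributes a factor $(1+z)/(1-z)$ to the generating function by size, and each of the other $d-2e$ records contributes $1/(1-z)$.
The product of these factors is $(1-z^2)^e/(1-z)^d$.
\end{proof}

\section{Bijections for reduced words}\label{bij-sect}

Fix $1\leq p\leq n$ and $q=n+1-p$. Write $g^*=n+1-g$, and let $\cR(\cX)=\bigsqcup_{w\in\cX}\cR(w)$ for a set of permutations $\cX$.
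We will pass from $\cB(p,n)$ to $\cA(p,n)$ through sets of permutations of $\{0,1,\dots,n+1\}$, viewed as elements of $S_\ZZ$.

For $0\leq i<p$ and $0\leq j<q$, divide the positions $0,1,\dots,n+1$ into three sets:
\[
\begin{aligned}
L_i&=\{0\}\cup\{i+1,\dots,p-1\},\\
K_{i,j}&=\{1,\dots,i\}\cup\{p\}\cup\{n-j+1,\dots,n\},\\
H_j&=\{p+1,\dots,n-j\}\cup\{n+1\}.
\end{aligned}
\]
A permutation $w$ of $\{0,\dots,n+1\}$ is \emph{$(i,j)$-layered} if it takes its smallest values on $L_i$ and its largest values on $H_j$, and is decreasing on each of these two sets.
An index $e<e^*$ is \emph{tight} for $w$ if $wt_{e,e^*}\lessdot w$. This says that $w(e)>w(e^*)$ and that no position between $e$ and $e^*$ carries an intermediate value.
If $w$ is $(i,j)$-layered and $1\leq e\leq\min(i,j)$, then only the positions in $K_{i,j}$ can violate this condition.

\begin{definition}
With $h=\min(i,j)$, let $\cX(i,j)$ be the set of $(i,j)$-layered permutations for which $1,\dots,h$ are tight and which are decreasing on $\{g\in K_{i,j}:h<g<h^*\}$.
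\end{definition}

At one extreme, $\cX(p-1,q-1)=\cA(p,n)$.
At the other, $\cX(0,0)$ has a single element, which reverses the intervals $\{0,\dots,p-1\}$ and $\{p+1,\dots,n+1\}$.
We therefore get a descent-preserving bijection
\begin{equation}\label{relabel-eq}
\cR(\cB(p,n))\longrightarrow\cR(\cX(0,0))
\end{equation}
by subtracting one from each letter less than $p$ and adding one to every other letter.

Now fix $0\leq i<p$ and $0\leq j<q-1$ with $i\leq j+1$. Put $h=\min(i,j)$ and $f=n-j$, so that $K_{i,j+1}=K_{i,j}\cup\{f\}$ and $h<p<f<h^*$. Let
\[
M=\{g\in K_{i,j}:h<g<h^*\}=
\begin{cases}
\{p\}\cup\{f+1,\dots,n-i\}&\text{if }i\leq j,\\
\{i,p\}&\text{if }i=j+1,
\end{cases}
\]
and let $M^-=\{g\in M:g<f\}$.
Define $\cY$ to be the set of $(i,j+1)$-layered permutations $w$ such that $1,\dots,h$ are tight, $w$ is decreasing on $M$, and $w(f)>w(g)$ for all $g\in M$.
We will apply Theorem~\ref{little-thm} at the position $f$ to every $w\in\cY$. The next two lemmas identify the terms that occur.

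\begin{lemma}\label{cover-lem}
The following statements hold.
\begin{enumerate}
\item[(a)] If $w\in\cY$ and $w\lessdot wt_{f,d}$ with $d>f$, then $d=n+1$ or $d^*\in[h]$.
\item[(b)] If $w\in\cY$ and $w\lessdot wt_{g,f}$ with $g<f$, then $g\in M^-$ or $g\in[h]$.
\item[(c)] The map $w\mapsto wt_{f,n+1}$ is a bijection $\{w\in\cY:w\lessdot wt_{f,n+1}\}\to\cX(i,j)$.
\item[(d)] The map $(w,g)\mapsto wt_{g,f}$ is a bijection $\cY\times M^-\to\cX(i,j+1)$, and $w\lessdot wt_{g,f}$ for every such pair.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), we have $d\notin M$ because $w(d)>w(f)$. We have $d\leq n+1$ because otherwise $w(f)<w(n+1)<w(d)$. This leaves only the listed values.

In (b), we have $g\notin H_{j+1}$ because $w(g)<w(f)$.
If $g<0$ or $g\in L_i$, then $g<p<f$ and $w(g)<w(p)<w(f)$, which is impossible. So $g\in K_{i,j}$, as claimed.

For (c), let $w\in\cY$ and note that $w(n+1)=1+\max w(K_{i,j+1})$.
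If $w\lessdot wt_{f,n+1}$, then $w(e^*)<w(f)$ for each $e\in[h]$, and tightness gives $w(e)<w(f)$ as well.
Hence $w\lessdot wt_{f,n+1}$ if and only if $w(f)=\max w(K_{i,j+1})$.
In that case $wt_{f,n+1}$ is $(i,j)$-layered and agrees with $w$ on $K_{i,j}$, so it lies in $\cX(i,j)$.
Conversely, if $x\in\cX(i,j)$ then $xt_{f,n+1}$ is $(i,j+1)$-layered, and its value at $f$ exceeds all of its values on $K_{i,j}$. It therefore lies in $\cY$ and is covered by $x$.

For (d), the only position in $K_{i,j+1}$ that can lie between $g\in M^-$ and $f$ is $p$, and then $w(p)<w(g)$. So $w\lessdot wt_{g,f}$.
Rearranging the values at the positions $M\cup\{f\}$ affects neither the layering nor the tightness of $1,\dots,h$.
It therefore suffices to compare the relative orders of these values in $\cY$ and in $\cX(i,j+1)$.

If $i\leq j$, then $M^-=\{p\}$. The order required in $\cY$ is $w(f)>w(p)>w(f+1)>\dots>w(n-i)$, and $t_{p,f}$ converts this to the decreasing order required in $\cX(i,j+1)$.
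If $i=j+1$, then the positions are $i<p<f=i^*$, and their pattern in $\cY$ is $213$.
Multiplying by $t_{i,f}$ or $t_{p,f}$ gives $312$ or $231$. These are exactly the patterns for which $i$ is tight, as required in $\cX(i,j+1)$.
\end{proof}

The covers that involve an index in $[h]$ cancel in pairs:

\begin{lemma}\label{cancel-lem}
For each $e\in[h]$, the map $w\mapsto w'=wt_{e,f}t_{f,e^*}$ is a bijection
\[
\{w\in\cY:w\lessdot wt_{e,f}\}\longrightarrow\{w'\in\cY:w'\lessdot w't_{f,e^*}\}.
\]
\end{lemma}

\begin{proof}
Say that $w$ is \emph{packed} if $w(e)$, $w(f)$, $w(e^*)$ are, in some order, three consecutive elements of the set $\{w(e),w(e+1),\dots,w(e^*)\}$.
We claim that the two sets in the lemma consist of the packed elements of $\cY$ in which $w(e)w(f)w(e^*)$ has the pattern $231$ and $312$, respectively.
Such elements clearly have the required covers.

Suppose $w\in\cY$ and $w\lessdot wt_{e,f}$. Then $w(e^*)<w(e)<w(f)$.
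As $e$ is tight, we need only exclude a position $e<g<e^*$ with $w(e)<w(g)<w(f)$.
The covering relation forces $g>f$.
Put $g'=p$ if $g\in M$. Otherwise put $g'=g^*$, which is a tight index with $e<g'\leq h$.
In both cases $e<g'<f$ and $w(g)<w(g')<w(f)$, contradicting $w\lessdot wt_{e,f}$.

Suppose instead that $w\in\cY$ and $w\lessdot wt_{f,e^*}$. Then $w(f)<w(e^*)<w(e)$, and we must exclude a position $e<g<e^*$ with $w(f)<w(g)<w(e^*)$.
Now $g<f$ and $g\in K_{i,j}\setminus M$, so $e<g\leq h$.
Since $g$ is tight and $g<f<g^*$, we have $w(f)<w(g^*)<w(g)$.
As $f<g^*<e^*$, this contradicts $w\lessdot wt_{f,e^*}$. The claim follows.

If $w$ is packed, then rearranging the values at $e$, $f$, $e^*$ keeps it packed and preserves the layering.
It preserves the tightness of each index smaller than $e$, since the set of values on $\{e,\dots,e^*\}$ is unchanged.
It also preserves the relative order of the values at the positions strictly between $e$ and $e^*$. Hence it preserves the tightness of $e+1,\dots,h$ and the conditions involving $M$.
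Finally, $e$ is tight for both of the packed patterns $231$ and $312$.
Our map replaces the first pattern by the second, so it is a bijection.
\end{proof}

The construction below restarts a bump until it reaches a word of the desired kind.
It is modeled on the involution Little map of Hamaker, Marberg, and Pawlowski \cite[\S3.3]{HMP3}, although we use no results from that paper.
The iteration is a simple case of the involution principle \cite{GM}.

\begin{proposition}\label{round-prop}
Whenever both sets are defined, there are descent-preserving bijections, given by sequences of Little bumps,
\begin{enumerate}
\item[(a)] $\cR(\cX(i,j))\to\cR(\cX(i,j+1))$ if $i\leq j+1$;
\item[(b)] $\cR(\cX(i,j))\to\cR(\cX(i+1,j))$ if $j\leq i+1$.
\end{enumerate}
In (b), the bumps increase letters instead of decreasing them.
\end{proposition}

\begin{proof}
For (a), let $U^+$ be the set of pairs $(w,c)$ where $w\in\cY$ and $c$ is a reduced word for a cover $wt_{f,d}$ of $w$ with $d>f$.
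Define $U^-$ in the same way using the covers $wt_{g,f}$ with $g<f$.
These sets are finite, and by Theorem~\ref{little-thm} the map $\beta(w,c)=(w,\beta_w(c))$ is a bijection $U^+\to U^-$.

Let $V^+\subseteq U^+$ consist of the pairs with $d=n+1$, and let $V^-\subseteq U^-$ consist of those with $g\in M^-$.
By Lemma~\ref{cover-lem}(c,d), forgetting $w$ identifies $V^+$ with $\cR(\cX(i,j))$ and $V^-$ with $\cR(\cX(i,j+1))$.
In Lemma~\ref{cancel-lem} we have $wt_{e,f}=w't_{f,e^*}$. That lemma and Lemma~\ref{cover-lem}(a,b) therefore give a bijection
\[
\kappa:U^-\setminus V^-\longrightarrow U^+\setminus V^+,\qquad\kappa(w,c)=(w',c).
\]
Starting from an element of $V^+$, apply $\beta,\kappa,\beta,\kappa,\dots$ until an application of $\beta$ lands in $V^-$.
No element of $U^+$ is visited twice, since both maps are injective and the image of $\kappa$ misses $V^+$. So the process terminates.
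For the same reason it can be run backwards from any element of $V^-$, and we obtain a bijection $V^+\to V^-$.
Only $\beta$ alters the word, so descents are preserved.

For (b), conjugate by the involution $g\mapsto g^*$ of $\ZZ$.
This carries $\cX(i,j)$ to the set $\cX(j,i)$ defined with $p$ and $q$ interchanged, and it replaces each letter $k$ of a reduced word by $n-k$.
Apply (a) and conjugate back. The descent set is complemented twice, and so is preserved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bij-thm}]
Let $k=\min(p,q)-1$. Consider the lattice path
\[
(0,0)\to(0,1)\to(1,1)\to(1,2)\to\dots\to(k,k),
\]
continued in a straight line to $(p-1,q-1)$.
It has $n-1$ steps, each covered by Proposition~\ref{round-prop}.
Composing \eqref{relabel-eq} with the corresponding bijections proves the theorem.
\end{proof}

\begin{example}
Let $(p,n)=(2,4)$ and start with the reduced word $3213$ of $4132\in\cB(2,4)$.
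The relabeling and the three rounds give the words
\[
3213\ \longmapsto\ 4304\ \xrightarrow{\ (0,1)\ }\ 4203\ \xrightarrow{\ (1,1)\ }\ 4213\ \xrightarrow{\ (1,2)\ }\ 3212.
\]
In the last round $f=3$, and two bumps are needed.
The first has $w=3142$ and produces the word $3213\in\cR(wt_{1,3})$.
As $1\in[h]$, we restart with $w'=4123$ and obtain $3212\in\cR(w't_{2,3})$.
This is a reduced word for the permutation $4213\in\cA(2,4)$.
\end{example}

\section{Stanley symmetric functions and Schubert classes}\label{stan-sect}

Let $F_\pi$, $F^B_\pi$, $F^C_\pi$, $F^D_\pi$ be the Stanley symmetric functions of the four classical types, with the conventions of \cite[\S6]{M}.
The function $F_\pi$ is a sum over $\cR(\pi)$ of terms that depend only on descent sets.
One has $F_{p\cdots21}=s_{\delta_p}$, where $\delta_p=(p-1,\dots,2,1)$ \cite{Stan}, and the map $[\pi]\mapsto F_\pi$ is multiplicative \cite[Theorem 1.5]{M}.
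Theorem~\ref{bij-thm} therefore gives the following.

\begin{corollary}
If $1\leq p\leq n$ and $q=n+1-p$, then $\sum_{\pi\in\cA(p,n)}F_\pi=s_{\delta_p}s_{\delta_q}$.
\end{corollary}

For $|p-q|\leq1$, this is the factorization proved algebraically in \cite{HMP1}, stated using the description of the indexing set in \cite{CJ}.

The next result is the signed product rule anticipated at the end of \cite{M}. We regard $S_{n+1}$ as a subgroup of $B_{n+1}$.

\begin{corollary}
Let $v\in S_{n+1}$. Suppose $X\in\{B,C\}$ and $u\in B_m$, or $X=D$ and $u\in D_m$. Then
\[
F^X_uF^C_v=\sum_{(a_1,\dots,a_l)\text{ is $u$-admissible}}F^X_{t_{a_1,b_1}\cdots t_{a_l,b_l}uv^\circ}.
\]
\end{corollary}

\begin{proof}
By \cite[\S6.2]{M}, the map $[\pi]\mapsto F^X_\pi$ is a morphism of right $\bfPi$-modules, where $[v]$ acts on quasi-symmetric functions as multiplication by $F^C_v$. Apply this map to Theorem~\ref{classical-thm}.
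\end{proof}

Our product formulas also hold for Schubert classes.
Suppose $W$ is the Weyl group of a complex semisimple group, and let $\xi_w$ be the Schubert class of degree $2\ell(w)$ in the torus-equivariant cohomology of its flag variety.
A class is determined by its restrictions to the fixed points $x\in W$.
Given a reduced word $s_1\cdots s_k$ for $x$, let $\gamma_j=s_1\cdots s_{j-1}(\alpha_{s_j})$, where $\alpha_s$ is the simple root of $s$.
By \cite{AJS,Billey}, the restriction of $\xi_w$ to $x$ is the sum of $\prod_{j\in A}\gamma_j$ over the sets $A\subseteq[k]$ that index a subword in $\cR(w)$.

\begin{proposition}
If $u,v\in W$ have disjoint supports, then $\xi_u\xi_v=\sum_{w\in\cS(u,v)}\xi_w$.
Hence Theorems~\ref{classical-thm} and \ref{general-thm} give the Schubert expansions of $\xi_u\xi_{\tilde v}$ and $\xi_u\xi_v$, respectively.
\end{proposition}

The first identity is a quick consequence of the restriction formula and may be familiar to experts; what we add is the explicit list of its terms.
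In type A, the pair $(u,\tilde v)$ has separated descents, and rules for that larger class appear in \cite{Huang,KZJ}.
A rule in all types for boolean elements is given in \cite{GZ}.

\begin{proof}
Fix a reduced word for $x$. If $A$ and $A'$ index subwords in $\cR(u)$ and $\cR(v)$, then they are disjoint.
By Proposition~\ref{shuffle-prop}, the map $(A,A')\mapsto A\cup A'$ is a bijection onto the sets that index a reduced word for some $w\in\cS(u,v)$.
The two sides thus have the same restriction to every $x$.
\end{proof}

\end{document}
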